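# Sensitivity of the limit shape of meta distributions: a short proof by gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give a heavy-tailed multivariate distribution light-tailed margins and keep its copula. The sample clouds from the original distribution converge to a Poisson point process, while those from the new meta distribution converge onto a deterministic set. Balkema, Embrechts and Nolde showed that either limit can be changed drastically while the margins and the other limit stay fixed. We give a short, self-contained proof. One explicit region carries almost all of the tail mass on the heavy-tailed scale and collapses onto the diagonals on the light-tailed scale. Using one distribution on this region and another off it replaces the three constructions of the original proof. It also determines exactly which limit sets can accompany a given Poisson limit with no mass on the coordinate planes. The robustness theorem for block partitions and the formula for the unperturbed limit shape are reproved as well.

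## 1. Introduction

A common way to build a multivariate model is to borrow the copula of one distribution and supply new margins. For example, one may transform each coordinate of a Student $t$ vector so that it becomes standard normal. The result is called a *meta distribution*. Its tails are light, but its dependence structure comes from a heavy-tailed law.

The extremes of the two distributions are described by different objects. Scaled sample clouds from the heavy-tailed law converge to a Poisson point process. Scaled sample clouds from the meta distribution fill out a compact *limit set*, which Balkema, Embrechts and Nolde computed in [1]. General limit sets were characterized by Kinoshita and Resnick [8]. They are related to large deviations in [5, 11] and to other descriptions of extremal dependence in [3, 9, 10].

Since both limits come from the same copula, one might expect each to say a good deal about the other. The main result of [2] is that this is false. With the margins held fixed, one can keep the limit set and move the Poisson process onto a diagonal. One can also keep the Poisson process and turn the limit set into the union of the diagonals and a prescribed star-shaped body. These are the statements (Ex.1) and (Ex.2) of [2], made precise in Propositions 3.7–3.9 there. Their proof uses three constructions: a block partition whose division points grow like $n^{n^{n^\eta}}$, a second partition from which blocks are deleted, and a mixture. A companion result, [2, Theorem 3.5], says that both limits are robust under rearrangement of mass within sufficiently small blocks.

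The aim of this paper is to prove these results more simply. The proof of sensitivity rests on the region
$$\min_i|z_i|>\|z\|/\log\|z\|$$
in the heavy-tailed space. The ratio of the smallest to the largest coordinate may tend to zero here, so the region eventually contains every ray off the coordinate planes. It therefore determines the Poisson limit. But the logarithms of the coordinates are asymptotically equal, and the light-tailed scale sees only logarithms. On that scale the region shrinks onto the diagonals, so its complement determines the rest of the limit set. The two limits can thus be prescribed on disjoint sets. No partition is needed, and the formula for the original limit shape plays no part in the construction.

Several ingredients come from [2]: the observation that the change of margins bends rays towards the diagonals, the ideas of deleting mass near the coordinate planes and of adding a component with lighter tails, the final adjustment of the margins, and the comparison of blocks behind the robustness theorem. What we add is the single gluing step, a common lemma for all small perturbations, and the resulting description of the attainable pairs of limits. No result of [1] or [2] is assumed.

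Section 2 contains the set-up and a short derivation of the limit shape. Section 3 proves robustness (Theorem 3.3) and sensitivity (Theorem 3.7), and recovers the statements of [2]. Section 4 is a brief discussion.

### Summary of notation

Throughout, $d\ge2$, $\|\cdot\|$ is the maximum norm, $C=[-1,1]^d$, and $\bar F_0=1-F_0$, $\bar G_0=1-G_0$. We write $a\ll b$ for $a/b\to0$. As in [2] there are two spaces, linked by a map $z=K(x)$.

| | $z$-space (heavy tails) | $x$-space (light tails) |
|---|---|---|
| margin and its density | $F_0$, $f_0$ | $G_0$, $g_0$ |
| corresponding measures | $\pi,\tilde\pi,\pi^o,\pi^*$ | $\mu,\tilde\mu,\mu^o,\mu^*$ |
| scaling constants | $\bar F_0(c_n)=1/n$ | $\bar G_0(b_n)=1/n$ |
| limit | excess measure $\rho$ | compact set $E$ |

Corresponding measures satisfy $\mu(S)=\pi(K(S))$.

## 2. Preliminaries

### 2.1. Definitions and standard set-up

A nonempty set is *star-shaped* if it contains the segment from the origin to each of its points. The *gauge function* $n_D$ of a bounded open star-shaped set $D$ is the positively homogeneous function with $D=\{n_D<1\}$.

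**Definition 1.** The *standard set-up* consists of constants $\lambda,\theta>0$ and two densities.

* The density $f$ on $\mathbb R^d$ is positive and continuous, and $f(z)\sim f_*(n_D(z))$ as $\|z\|\to\infty$. Here $n_D$ is a continuous gauge function, and $f_*$ is decreasing and varies regularly with exponent $-\lambda-d$. All margins of $f$ equal a positive, continuous, symmetric density $f_0$.
* The density $g_0$ on $\mathbb R$ is positive, continuous and symmetric, and $g_0(s)\sim e^{-\psi(s)}$ as $s\to\infty$. Here $\psi$ is continuous and increasing on $[0,\infty)$ and varies regularly with exponent $\theta$.

Put $K_0=F_0^{-1}\circ G_0$ and $K(x)=(K_0(x_1),\dots,K_0(x_d))$. The *meta distribution* based on a distribution function $F^*$ is $G^*=F^*\circ K$. The meta density based on $f$ is denoted by $g$.

The map $K_0$ is odd and increasing, so $\|K(x)\|=K_0(\|x\|)$. In [2] the function $e^{-\psi}$ is also required to be a von Mises function. We do not need this.

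We use the following textbook facts about a regularly varying function $\phi$ with exponent $\alpha$; see [4, Chapter 1].

* $\log\phi(t)/\log t\to\alpha$, and $\phi(ut)/\phi(t)\to u^\alpha$ locally uniformly in $u>0$.
* For $\alpha'>\alpha$ and $u_0>0$ there is an $M$ with $\phi(ut)/\phi(t)\le Mu^{\alpha'}$ for all $u\ge u_0$ and large $t$ (Potter's bound).
* If $\phi$ is monotone and $\alpha\ne0$, then $\phi(t')\sim\phi(t)$ implies $t'\sim t$.

It follows that
$$f(tw)/f_*(t)\to h(w):=n_D(w)^{-\lambda-d},\qquad t\to\infty, \tag{2.1}$$
locally uniformly in $w\neq0$. Outside any neighbourhood of the origin the left side is eventually dominated by a multiple of $\|w\|^{-d-\lambda/2}$. Hence
$$\frac{f_0(t)}{t^{d-1}f_*(t)}=\int_{\mathbb R^{d-1}}\frac{f(t,tv)}{f_*(t)}\,dv\to\int_{\mathbb R^{d-1}}h(1,v)\,dv. \tag{2.2}$$
So $f_0$ and $\bar F_0$ vary regularly with exponents $-\lambda-1$ and $-\lambda$.

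**Lemma 2.1.** *As $s\to\infty$, $-\log\bar G_0(s)\sim\psi(s)\sim\lambda\log K_0(s)$. Consequently $\psi(b_n)\sim\log n$,*
$$\bar G_0(ub_n)=n^{-u^\theta+o(1)}\qquad(u>0), \tag{2.3}$$
*and*
$$\log t'\sim\log t\quad\Longrightarrow\quad K_0^{-1}(t')\sim K_0^{-1}(t)\qquad(t\to\infty). \tag{2.4}$$

*Proof.* For $0<\varepsilon<1$ the function $e^{-\varepsilon\psi}$ is integrable, so eventually
$$\tfrac12e^{-\psi(s+1)}\le\bar G_0(s)\le e^{-(1-\varepsilon)\psi(s)}.$$
This gives the first relation. The second follows from $\bar G_0(s)=\bar F_0(K_0(s))$ and $-\log\bar F_0(t)\sim\lambda\log t$. Regular variation of $\psi$ then gives (2.3) and (2.4). ∎

### 2.2. Convergence of sample clouds

A *sample cloud* consists of $n$ independent observations, divided by $c_n$ in $z$-space and by $b_n$ in $x$-space. Asymptotically equal scaling sequences give the same limits.

#### 2.2.1. Heavy tails

An *excess measure* is a measure $\rho$ on $\mathbb R^d\setminus\{0\}$ which is finite outside $C$ and satisfies $\rho(rS)=r^{-\lambda}\rho(S)$ for $r>0$. It is *standard* if $\rho\{w_i>1\}=\rho\{w_i<-1\}=1$ for all $i$. We write $\pi\in\mathcal D(\rho)$ if
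$$\limsup_{t\to\infty}\frac{\pi(tS)}{\bar F_0(t)}\le\rho(S),\qquad\liminf_{t\to\infty}\frac{\pi(tO)}{\bar F_0(t)}\ge\rho(O) \tag{2.5}$$
for all closed $S$ and open $O$ bounded away from the origin.

For a probability measure $\pi$, this is equivalent to convergence of its sample clouds to the Poisson process with mean measure $\rho$, weakly outside every neighbourhood of the origin; see [7] and [12, Proposition 3.21]. The margins of such a $\pi$ have both tails asymptotic to those of $F_0$ exactly when $\rho$ is standard.

By (2.1) and dominated convergence, the distribution with density $f$ lies in $\mathcal D(\rho_f)$, where $\rho_f$ is the standard excess measure with density proportional to $h$.

#### 2.2.2. Light tails

**Definition 2.** A finite nonzero measure $\mu$ has the compact set $E$ as its *limit set* if

* **(E1)** $n\mu(b_nS)\to0$ for every closed set $S$ disjoint from $E$;
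* **(E2)** $n\mu(b_nO)\to\infty$ for every open neighbourhood $O$ of every point of $E$.

Suppose $\mu$ is a probability measure. Counts of sample points are binomial, so the definition says that the sample clouds *converge onto* $E$ in the sense of [1, 2]. That is, with probability tending to one there are no points outside a given neighbourhood of $E$, and more than any fixed number near a given point of $E$.

The origin always lies in $E$, and (E2) is automatic there. It suffices to check (E2) on a dense subset of $E$. Changes on a bounded set do not affect the limit set, and the limit set of a sum is the union of the limit sets. Finally, suppose that
$$\mu\{\|x\|>s\}=O(\bar G_0(s)), \tag{2.6}$$
as is the case when $\pi\in\mathcal D(\rho)$. Then $n\mu\{\|x\|>(1+\varepsilon)b_n\}\to0$ by (2.3). By compactness, (E1) need then only be checked for a small ball around each point of $C\setminus E$.

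The next lemma is a version of the density criterion in [3, 10].

**Lemma 2.2.** *Let $\mu$ satisfy (2.6) and have a positive density $q$. Suppose that $-\log q(ru)/\psi(r)\to I(u)$ locally uniformly in $u\ne0$ as $r\to\infty$, where $I$ is continuous, homogeneous of degree $\theta$, and $I(u)\ge\|u\|^\theta$. Then $\mu$ has limit set $\{I\le1\}$.*

*Proof.* Since $\psi(b_n)\sim\log n$, we have $b_n=n^{o(1)}$. For a closed ball $S$ not containing the origin,
$$n\mu(b_nS)=\int_S n^{1-I(u)+o(1)}\,du,$$
with a uniform error term. This tends to $0$ if $I>1$ on $S$, and to $\infty$ if $I<1$ on $S$. By homogeneity, $\{0<I<1\}$ is dense in $\{I\le1\}$. ∎

**Theorem 2.3** (the limit shape of [1]). *The sample clouds from $g$ converge onto*
$$E_{\lambda,\theta}=\{u:\ |u_1|^\theta+\dots+|u_d|^\theta+\lambda\ge(\lambda+d)\|u\|^\theta\}.$$

*Proof.* We have $g(x)=f(K(x))\prod_i g_0(x_i)/f_0(K_0(x_i))$. By Lemma 2.1,
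$$-\log f(K(x))\sim\frac{\lambda+d}{\lambda}\,\psi(\|x\|),\qquad \log\frac{g_0(s)}{f_0(K_0(s))}\sim\frac1\lambda\,\psi(|s|).$$
Both left sides are continuous. Also $\psi(rs)/\psi(r)\to s^\theta$ uniformly for bounded $s\ge0$, since $\psi$ is monotone. So Lemma 2.2 applies with
$$I(u)=\frac1\lambda\Big((\lambda+d)\|u\|^\theta-\sum_i|u_i|^\theta\Big).\qquad∎$$

### 2.3. Further notation and conventions

For $\delta\in\{-1,1\}^d$, let $Q_\delta$ be the open orthant containing $\delta$. The *diagonal cross* $E_\times$ is the union of the $2^d$ segments $[0,\delta]$. For an excess measure $\rho$, let $E_\rho$ be the union of those segments for which $\rho(Q_\delta)>0$. Thus $E_{\rho_f}=E_\times\subset E_{\lambda,\theta}$.

A finite measure $\pi^o$ is *negligible* if $\pi^o\{\|z\|>t\}\ll\bar F_0(t)$, or equivalently if $\mu^o\{\|x\|>s\}\ll\bar G_0(s)$. Adding or removing a negligible measure does not affect (2.5).

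## 3. Results

### 3.1. Preview

Fix the two margins and let the copula vary. How do the excess measure $\rho$ and the limit set $E$ constrain each other? There are two answers.

* **Robustness.** Both limits survive if mass is moved only within blocks which are small in both spaces (Theorem 3.3).
* **Sensitivity.** If $\rho$ does not charge the coordinate planes, the only link between the two limits is the inclusion $E_\rho\subset E$ (Theorem 3.7 and Proposition 3.8).

We first deal with small perturbations. For a closed set $S\not\ni0$ and $0<\varepsilon<1$, put
$$S^\varepsilon=\{y:\operatorname{dist}(y,S)\le\varepsilon\|y\|\}.$$
These sets are closed, omit the origin, and decrease to $S$ as $\varepsilon\downarrow0$. Moreover $(rS)^\varepsilon=rS^\varepsilon$. Call two probability measures $\nu,\tilde\nu$ *close* if for each such $S$ and $\varepsilon$, and all large $r$,
$$\tilde\nu(rS)\le(1+\varepsilon)\,\nu(rS^\varepsilon),\qquad\nu(rS)\le(1+\varepsilon)\,\tilde\nu(rS^\varepsilon). \tag{3.1}$$

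**Lemma 3.1.** *Let $\nu$ and $\tilde\nu$ be close. If $\nu\in\mathcal D(\rho)$, then $\tilde\nu\in\mathcal D(\rho)$. If $\nu$ has limit set $E$, then so has $\tilde\nu$.*

*Proof.* The first inequality in (3.1) transfers the upper bound in (2.5), since $\rho(S^\varepsilon)\downarrow\rho(S)$. It also transfers (E1), since $S^\varepsilon$ misses $E$ for small $\varepsilon$ if $S$ does.

If $O$ is open and $S\subset O\setminus\{0\}$ is compact, then $S^\varepsilon\subset O$ for small $\varepsilon$. The second inequality then gives $\nu(rS)\le(1+\varepsilon)\tilde\nu(rO)$ for large $r$. Taking $S$ to be a ball yields (E2). Letting the interior of $S$ increase to $O$ yields the lower bound in (2.5). ∎

In particular, margins need only be correct asymptotically; compare [2, Proposition 3.1].

**Proposition 3.2.** *Let $\rho$ be standard, and let $\tilde\pi\in\mathcal D(\rho)$ be a probability measure with continuous margins $\tilde F_i$. Let $T$ be the coordinatewise map with components $T_i=F_0^{-1}\circ\tilde F_i$. Then the image $\pi^*$ of $\tilde\pi$ under $T$ has margins $F_0$ and lies in $\mathcal D(\rho)$. If $\tilde\mu$ has limit set $E$, then so has $\mu^*$.*

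*Proof.* The margins are $F_0$ by the probability integral transform. The tails of $\tilde F_i$ are asymptotic to those of $F_0$, which vary regularly. So $T_i(t)\sim t$ as $t\to\pm\infty$, and then $K_0^{-1}T_iK_0(s)\sim s$ by (2.4).

Thus both $T$ and $K^{-1}TK$ are continuous maps $L$ with $\|L(y)-y\|\ll\|y\|$. For such a map and large $r$, if one of $y$ and $L(y)$ lies in $rS$, then the other lies in $rS^\varepsilon$. So a measure is close to its image under $L$, and Lemma 3.1 applies in both spaces. ∎

### 3.2. Block partitions

Call a partition of $\mathbb R^d$ into bounded Borel sets $A_1,A_2,\dots$ *regular* if $\operatorname{diam}A_k/\operatorname{dist}(0,A_k)\to0$. The regular block partitions of [2] have this property.

**Theorem 3.3** (robustness; [2, Theorem 3.5]). *Suppose that the partitions $(A_k)$ and $(K(A_k))$ are both regular. Let $\tilde\mu$ be a probability measure with $\tilde\mu(A_k)\sim\int_{A_k}g$. Then the sample clouds from $\tilde\pi$ converge to the Poisson process with mean measure $\rho_f$, and those from $\tilde\mu$ converge onto $E_{\lambda,\theta}$.*

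*Proof.* Fix $S$ and $\varepsilon$. For large $r$, every block which meets $rS$ has a large index. It therefore lies in $rS^\varepsilon$, and its masses under $\tilde\mu$ and $g\,dx$ differ by a factor of at most $1+\varepsilon$. Summing over these blocks gives (3.1). The same argument applies to $\tilde\pi$ and $f\,dz$, with the blocks $K(A_k)$. Now use Lemma 3.1 and Theorem 2.3. ∎

### 3.3. Gluing

We begin with the part of the limit set which $\rho$ forces.

**Lemma 3.4.** *If $\pi\in\mathcal D(\rho)$, then $\mu$ satisfies (E2) at every point of $E_\rho$.*

*Proof.* It suffices to consider $u\delta$ with $0<u<1$ and $\rho(Q_\delta)>0$. Choose an open set $W$ with compact closure in $Q_\delta$ and $\rho(W)>0$, and put $t_n=K_0(ub_n)$. By (2.4), the sets $K^{-1}(t_nW)/b_n$ shrink to the point $u\delta$. So for any neighbourhood $O$ of this point and large $n$, (2.5) and (2.3) give
$$n\mu(b_nO)\ge n\pi(t_nW)\ge\tfrac12\rho(W)\,n\bar G_0(ub_n)\to\infty.\qquad∎$$

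Now let $\rho$ be a standard excess measure which does not charge the coordinate planes. Let $Q$ be the union of the open orthants which it charges, and define
$$\Gamma=\{z\in Q:\ \|z\|>e,\ \ \min_i|z_i|>\|z\|/\log\|z\|\}.$$

**Proposition 3.5** (gluing). *Let $\pi\in\mathcal D(\rho)$. Let $\pi^o$ be negligible, and let $\mu^o$ have limit set $A\subset C$. Suppose that, outside a bounded set, the probability measure $\tilde\pi$ equals $\pi$ on $\Gamma$ and $\pi^o$ off $\Gamma$. Then $\tilde\pi\in\mathcal D(\rho)$, and $\tilde\mu$ has limit set $A\cup E_\rho$.*

*Proof.* *The set $\Gamma$ is large in $z$-space.* For $\eta>0$ it contains all sufficiently distant points of the open cone $Q^\eta=\{w\in Q:\min_i|w_i|>\eta\|w\|\}$. By (2.5),
$$\limsup_{t\to\infty}\frac{\pi(\{\|z\|\ge t\}\setminus\Gamma)}{\bar F_0(t)}\le\rho(\{\|w\|\ge1\}\setminus Q^\eta).$$
The right side tends to $0$ as $\eta\downarrow0$, because $\rho$ lives on $Q$. So $\tilde\pi$ and $\pi$ differ by negligible measures, and $\tilde\pi\in\mathcal D(\rho)$. In particular $\tilde\mu$ satisfies (2.6), and by Lemma 3.4 it satisfies (E2) on $E_\rho$.

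*The set $K^{-1}(\Gamma)$ is small in $x$-space.* On $\Gamma$ we have $\log|z_i|\sim\log\|z\|$ for every $i$. By (2.4), $|x_i|\sim\|x\|$ on $K^{-1}(\Gamma)$. So the sets $K^{-1}(\Gamma)/b_n$ can accumulate only on the diagonal rays which contain the segments of $E_\rho$. Each point of $C\setminus E_\rho$ lies off these rays. It therefore has a neighbourhood on which $\tilde\mu(b_n\,\cdot)=\mu^o(b_n\,\cdot)$ for large $n$. This gives (E2) on $A\setminus E_\rho$, and (E1) around the points of $C\setminus(A\cup E_\rho)$. ∎

A suitable $\mu^o$ is provided by a random multiple of a random point of $A$. This is a random scale construction, of the kind studied in [6].

**Lemma 3.6.** *Every compact star-shaped set $A\subset C$ is the limit set of an absolutely continuous probability measure $\mu^o$ whose marginal densities are $o(g_0)$ at $\pm\infty$. In particular, $\pi^o$ is negligible.*

*Proof.* Let $\mu^o$ be the law of $X=RV+U$, where $R,V,U$ are independent, $V$ has support $A$, $U$ is uniform on $C$, and $R\ge0$ satisfies
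$$\mathbb P\{R>s\}=e^{-\psi(s+1)}/s\qquad\text{for large }s.$$
The density of $X$ is $2^{-d}\,\mathbb P\{\|x-RV\|\le1\}$. Its margins satisfy
$$g_i^o(s)=\tfrac12\mathbb P\{|s-RV_i|\le1\}\le\mathbb P\{R\ge|s|-1\}\ll g_0(s).$$
Also $\mathbb P\{R>ub_n\}=n^{-u^\theta+o(1)}$ for $u>0$.

Fix $0<\varepsilon<1$. Since $A$ is star-shaped, $X/b_n$ lies within $\varepsilon+1/b_n$ of $A$ unless $R>(1+\varepsilon)b_n$. This gives (E1). For $p\in A$, the event $\{|R/b_n-1|<\varepsilon,\ \|V-p\|<\varepsilon\}$ has probability $n^{-(1-\varepsilon)^\theta+o(1)}$. On it, $X/b_n$ lies within $2\varepsilon+1/b_n$ of $p$. This gives (E2). ∎

**Theorem 3.7** (sensitivity). *Assume the standard set-up. Let $\rho$ be any standard excess measure which does not charge the coordinate planes, and let $A\subset C$ be any compact star-shaped set. There is a distribution function $F^*$ with margins exactly $F_0$ such that*

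1. *the sample clouds from $F^*$ converge to the Poisson process with mean measure $\rho$;*
2. *the sample clouds from $G^*=F^*\circ K$, whose margins are exactly $G_0$, converge onto $A\cup E_\rho$.*

*If $\rho=\rho_f$, then $F^*$ can be chosen to have a density $f^*$ which is asymptotic to $f$ on every ray.*

*Proof.* We need some $\pi\in\mathcal D(\rho)$ with continuous margins. If $\rho=\rho_f$, take $f\,dz$. Otherwise put $m=\rho\{\|w\|>1\}$, and let $Y$ have the law of $w/\|w\|$ under the normalized restriction of $\rho$ to $\{\|w\|>1\}$. Let $R'>0$ be independent of $Y$ and continuously distributed, with $\mathbb P\{R'>t\}=m\bar F_0(t)$ for large $t$. Polar coordinates show that the law $\pi$ of $R'Y$ lies in $\mathcal D(\rho)$. Its margins are continuous because $Y_i\neq0$ almost surely.

Take $\pi^o$ from Lemma 3.6. Choose $t_0>e$ so large that $\pi|_\Gamma+\pi^o|_{\Gamma^c}$ has mass less than one outside $t_0C$. Let $\tilde\pi$ equal this measure outside $t_0C$, and spread the remaining mass uniformly over $t_0C$. Propositions 3.5 and 3.2 now give assertions 1 and 2.

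For the last assertion let $\rho=\rho_f$, so that $Q$ contains all the open orthants. Then $\tilde\pi$ has a density $\tilde f$ with positive margins $\tilde f_i$, and $\tilde f_i\sim f_0$ at $\pm\infty$. Indeed, $\pi^o$ contributes $o(f_0)$, because $f_i^o/f_0=(g_i^o/g_0)\circ K_0^{-1}$. And inserting the indicator of $\Gamma$ into the integral in (2.2), for any coordinate and either sign, does not change its limit, by dominated convergence.

The change of variables in Proposition 3.2 gives
$$f^*(T(z))=\tilde f(z)\prod_i\frac{f_0(T_i(z_i))}{\tilde f_i(z_i)}.$$
Let $T(z)=tw$, where $t\to\infty$ and $w$ has no zero coordinate. Then $z/t\to w$. So eventually $z\in\Gamma$ and $\tilde f(z)=f(z)$, and each factor in the product tends to one. By (2.1), $f^*(tw)\sim f(z)\sim f(tw)$. The remaining rays lie in the coordinate planes. These form a null set, on which we put $f^*=f$. ∎

### 3.4. The statements of [2], and a converse

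**Example 1 (changing the Poisson limit).** Take $A=E_{\lambda,\theta}$ in Theorem 3.7. The limit set is that of $g$, whatever $\rho$ may be. Choosing $\rho$ on the line through $(1,\dots,1)$ gives (Ex.1) of [2].

More generally, [2, Proposition 3.7] concerns excess measures with the same margins as $\rho_f$ on each open orthant. Such a measure must also be standard, as its conclusion requires and as is stipulated in [2, Section 3.1]. The open orthants then account for all of its marginal mass, so it does not charge the coordinate planes. That proposition is therefore a special case of Theorem 3.7.

**Example 2 (changing the limit set).** Take $\rho=\rho_f$. The Poisson limit is that of $f$, the density is asymptotic to $f$ on every ray, and the limit set is $A\cup E_\times$. This is (Ex.2) of [2], where $A$ is assumed to have a continuous gauge function.

Propositions 3.8 and 3.9 of [2] also prescribe the form of the perturbation. The next two examples recover these forms.

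**Example 3 (deleting mass).** Let $\rho=\rho_f$ and $\Theta=\{z:\min_i|z_i|<e^{-\|z\|}\}$. Let $\tilde f$ be $f1_{\Gamma\cup\Theta}$, with the missing mass added on a small ball which lies inside the Euclidean unit ball and avoids the coordinate planes.

Then $\tilde f\le f$ outside the unit ball, and $\tilde f=f$ on a neighbourhood of the coordinate planes. Also $\tilde f=f$ eventually along any divergent sequence whose limiting direction has no zero coordinate. Since $\tilde g/g=(\tilde f/f)\circ K$, we have $\tilde g\le g$ outside a bounded set and $\tilde g=g$ on the planes. Moreover $\tilde g$ vanishes eventually along any divergent sequence whose limiting direction lies off the planes and off the diagonals. This is because $|x_i|\sim\|x\|$ on $K^{-1}(\Gamma)$, while $\min_i|x_i|$ is bounded on $K^{-1}(\Theta)$.

The measure $\pi^o=f1_\Theta\,dz$ has mass $O(e^{-t/2})$ outside $tC$, so it is negligible. At $t=K_0(\varepsilon b_n)=n^{\varepsilon^\theta/\lambda+o(1)}$ this mass is $o(1/n)$, so $\mu^o$ has limit set $\{0\}$. By Proposition 3.5 the two limits are $\rho_f$ and $E_\times$. These are all the assertions of [2, Proposition 3.8].

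**Example 4 (adding mass).** Let $D'\subset(-1,1)^d$ be open and star-shaped with a continuous gauge function. Let $g_*$ be positive, continuous and strictly decreasing, with
$$g_0(cs)\ll s^{d-1}g_*(s)\ll g_0(s)\qquad\text{for all }c>1.$$
As in [2], one may take $g_*(s)=s^{-d}e^{-\psi(s)}$ for $s\ge1$. The two relations imply $-\log g_*\sim\psi$, so $g_*$ varies rapidly.

The measure $\mu^o=g_*(n_{D'}(x))\,dx$ has mass at most $d2^d\int_s^\infty r^{d-1}g_*(r)\,dr\ll\bar G_0(s)$ outside $sC$. So $\pi^o$ is negligible. By Lemma 2.2 with $I=n_{D'}^\theta$, the limit set of $\mu^o$ is $\overline{D'}$. Adding $\mu^o$, outside a bounded set, to a meta distribution with limit set $E_\times$ thus preserves the Poisson limit and gives the limit set $E_\times\cup\overline{D'}$. This is [2, Proposition 3.9].

We end by showing that Theorem 3.7 produces every possible limit set for the given $\rho$. The inclusion $E_\rho\subset E$ below is essentially [2, Proposition 3.10], and star-shapedness goes back to [8].

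**Proposition 3.8.** *If $\pi\in\mathcal D(\rho)$ and $\mu$ has limit set $E$, then $E$ is star-shaped and $E_\rho\subset E\subset C$.*

*Proof.* The inclusions follow from Lemma 3.4 and (2.6). Let $p\in E$ and $0<u<1$, and put $k=\lfloor n^{u^\theta}\rfloor$. Then $\psi(b_k)\sim\psi(ub_n)$, so $b_k/b_n\to u$. For a neighbourhood $O$ of $up$ and a small enough neighbourhood $O'$ of $p$, eventually
$$n\mu(b_nO)\ge k\mu(b_kO')\to\infty.$$
By (E1), $up\in E$. ∎

## 4. Discussion

The Poisson limit depends on ratios of coordinates, and it ignores events whose probability is $o(1/n)$. The limit set depends on ratios of logarithms of the same coordinates, and it ignores factors $n^{o(1)}$ in probabilities. Each of these differences is used once in the proof. The first makes $\Gamma$ large in one space and small in the other. The second allows the factor $1/s$ in Lemma 3.6 to hide a component from the Poisson limit without removing it from the limit set.

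For a standard $\rho$ which does not charge the coordinate planes, Theorem 3.7 and Proposition 3.8 give a complete answer: the attainable limit sets are exactly the compact star-shaped sets between $E_\rho$ and $C$. Any stronger link between the two limits needs further assumptions on the distribution, such as those made in [3, 9]. Excess measures with mass on the coordinate planes lie outside the sensitivity results of [2], and we have not treated their existence problem here.
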